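\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ah}{a_{\mathrm{h}}}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Step}[1]{\par\medskip\noindent{\sc Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Effective multipoles in random media by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

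\begin{abstract}
Seen from far away, a localized neutral source in a random conductor has an effective dipole
and an effective quadrupole. Bella, Giunti and Otto derived this from a structure theorem: the
second-order two-scale expansion identifies two consecutive orders of growing, and of decaying,
harmonic functions of the random medium with those of the homogenized medium, and it preserves
the pairing given by Green's formula.

We give a short proof of their theorem, for all orders, all dimensions $d\ge3$ and non-symmetric
systems, starting from the same bounds on the correctors. A single weighted estimate, proved by
blow-down, produces the growing functions, the decaying functions and the local error bounds. The
pairing is preserved because the expansion turns it into the Green form of a third-order operator
with constant coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
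\tableofcontents

\section{Mathematical context}

The subject of this paper is the far field of a localized source in a random medium. For constant
coefficients this field is a series of multipoles, weighted by the moments of the source against
harmonic polynomials. Bella, Giunti and Otto \cite{BGO}, continuing \cite{BGO1}, showed that for
$d\ge3$ two consecutive terms of this structure persist when the coefficients are random with
integrable correlations. Their main result \cite[Theorem 2]{BGO} is Theorem~\ref{main} below. It
underlies the artificial boundary conditions of Lu, Otto and Wang \cite{LOW} and of Clozeau and
Wang \cite{CW}. Our purpose is to give it a simpler proof.

\medskip

The theorem concerns the spaces $X_m$ of entire solutions that grow at rate $m$, and the spaces
$Y_k$ of exterior solutions that decay at rate $d-2+k$. The former are described by the Liouville
theorems of Avellaneda and Lin \cite{AL89} in the periodic case, and by those of
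\cite{GNO,FO,AKM} in the random case. The proof in \cite{BGO} starts from the large-scale
$C^{k,1}$-regularity theory of Fischer and Otto \cite{FO}. It then develops a quantitative duality
between the two scales of spaces, with complements on which solutions behave homogeneously, and
inverts the two-scale expansion on these complements. Finally, it compares the pairings by
expanding both functions and following the cancellations in their product. We know of no other
proof of the theorem at all orders.

\medskip

The present proof has two ingredients. The first is Lemma~\ref{key}, an a priori estimate with a
non-integer growth exponent. It holds because a blow-down of a counterexample would be a nonzero
harmonic polynomial of non-integer degree, or one orthogonal to itself. We use it to construct and
count the growing solutions, to construct the decaying ones by duality, and to pass from large
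balls to unit balls. The second ingredient is a formula for the pairing in which only one of the
two functions has to be expanded inside the operator. It leads directly to Green's formula for the
third-order homogenized operator. Once the pairings are known to agree, the isomorphisms follow by
linear algebra. No higher-order regularity theory, excess decay, or complement of one heterogeneous
space in another is needed.

\medskip

The tools have a long history. Compactness was brought to regularity in homogenization by Avellaneda
and Lin \cite{AL87}, and Lin \cite{Lin} used blow-downs to bound the dimension of spaces of
solutions of polynomial growth. Rescaling at the worst scale to contradict a Liouville theorem is
Simon's method \cite{Simon}, and the role of non-integer weights is familiar from \cite{LM}. The
induction on the degree in Proposition~\ref{grow} follows \cite{FO}, and the duality argument in
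Proposition~\ref{decay} is adapted from \cite{BGO1,BGO}. The algebra of correctors in
Lemmas~\ref{tensor} and~\ref{twoscale} is that of \cite{BFFO,BGO,DO}. No result of \cite{BGO}
is used.

\medskip

As in \cite{BGO}, the probabilistic input consists of the corrector bounds of \cite{GNOq,BFFO},
which we quote in Proposition~\ref{input}. Compactness has a price: our constants are not explicit.
This does not affect Theorem~\ref{main}, which is a statement about limits, but we do not reprove
the auxiliary estimates \cite[Theorems 3 and 4]{BGO}, which track the dependence on a minimal
radius.

\section{The main result}

Let $d\ge3$. Functions take values in $\R^N$, and a coefficient field is a measurable family
$a=(a_{kl})_{1\le k,l\le d}$ of $N\times N$ matrices. We sum over repeated indices, so that
$(a\nabla u)_k=a_{kl}\partial_lu$, and we put $a^*_{kl}:=a_{lk}^T$. The reader may take $N=1$.
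We assume that, for some $\lambda>0$ and all $x$ and $\xi$,
\begin{equation}\label{ell}
\xi\cdot a(x)\xi\ge\max\{\lambda|\xi|^2,\,|a(x)\xi|^2\}.
\end{equation}
The field $a$ is drawn from a stationary ensemble $\en{\cdot}$ that satisfies the logarithmic
Sobolev inequality: for every random variable $\zeta$,
\begin{equation}\label{LSI}
\en{\zeta^2\log\zeta^2}-\en{\zeta^2}\log\en{\zeta^2}
\le\bigg\langle\sum_{z\in\mathbb Z^d}\Big(\int_{z+[0,1)^d}
\Big|\frac{\partial\zeta}{\partial a}\Big|\Big)^2\bigg\rangle .
\end{equation}
The homogenized coefficient $\ah$, the correctors $\phi_i,\psi_{ij}$ and the constant tensor
$C_{ijk}$ are recalled in Section~\ref{s:corr}. A star marks the corresponding objects for $a^*$.
We write $L:=-\nabla\cdot a\nabla$, and $L^*,L_\h,L_\h^*$ for the operators with coefficients
$a^*,\ah,\ah^*$. Finally, $\beta_0:=\min\{\frac d2,2\}$.

\medskip

{\bf Notation.} Let $\|f\|_{y,R}:=R^{-d/2}\|f\|_{L^2(B_R(y))}$ and $B_R:=B_R(0)$. For $f$ defined
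outside some ball, we measure the size at infinity in an averaged, a uniformly local, and a
smooth sense:
\begin{align*}
f\in\cA^\mu&\quad\text{if}\quad R^{-d/2}\|f\|_{L^2(B_{2R}\setminus B_R)}=O(R^\mu),\\
f\in\cU^\mu&\quad\text{if}\quad \|f\|_{y,1}=O(|y|^\mu),\\
f\in\cS^\mu&\quad\text{if}\quad \nabla^nf(x)=O(|x|^{\mu-n})\text{ for all }n\ge0 .
\end{align*}
Thus $\cS^\mu\subset\cU^\mu\subset\cA^\mu$. Two standard facts will be used throughout. First, by
Poincar\'e's inequality on dyadic annuli, $\nabla w\in\cA^{\mu-1}$ implies $w\in\cA^\mu$ if $\mu>0$,
and $w-c\in\cA^\mu$ for some constant $c$ if $\mu<0$. Second, if $Lw=\nabla\cdot g$ in $B_{2R}(y)$,
then Caccioppoli's inequality holds:
\begin{equation}\label{cacc}
\|\nabla w\|_{y,R}\lesssim R^{-1}\|w\|_{y,2R}+\|g\|_{y,2R}.
\end{equation}
In particular, $w\in\cA^\mu$ implies $\nabla w\in\cA^{\mu-1}$ if $Lw=0$ outside a ball.

\medskip

The spaces of interest, which we define for real indices, are
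\begin{align*}
X_t&:=\{u:\ Lu=0\text{ in }\R^d,\ \nabla u\in\cA^{t-1}\},&&t\ge0,\\
Y_t&:=\{v:\ L^*v=0\text{ outside some ball},\ \nabla v\in\cA^{1-d-t}\},&&t>0 .
\end{align*}
Summation over dyadic annuli shows that for integer $t$ these are the spaces of \cite{BGO}.
Elements of $Y_t$ that differ by a constant outside some ball are identified, and we work with
the representative in $\cA^{2-d-t}$. The spaces are paired by
\begin{equation}\label{pair}
(u,v):=-\int\partial_k\eta\,\big(v\cdot(a\nabla u)_k-u\cdot(a^*\nabla v)_k\big),
\end{equation}
where $\eta\in C_c^\infty(\R^d)$ equals $1$ on a sufficiently large ball. The value does not depend
on $\eta$, nor on the additive constant in $v$. The same definitions for $\ah$ give $X_t^\h$,
$Y_t^\h$ and $(\cdot,\cdot)_\h$.

\medskip

We begin with the case in which a symmetry makes $C$ vanish.

\begin{theorem}\label{main.sym}
Let $d\ge3$, let $\en{\cdot}$ be a stationary ensemble satisfying \eqref{ell} and \eqref{LSI}, and
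let $1<\beta<\beta_0$. Suppose that $\en{\cdot}$ is invariant under $a\mapsto a(-\,\cdot)$, or that
$N=1$ and $a=a^*$ almost surely. Put
\begin{equation}\label{T.sym}
Tu_\h:=(1+\phi_i\partial_i+\psi_{ij}\partial_{ij})u_\h,\qquad
T^*v_\h:=(1+\phi_i^*\partial_i+\psi_{ij}^*\partial_{ij})v_\h .
\end{equation}
Then $\ah$ satisfies \eqref{ell}, and for almost every $a$ and every integer $m\ge2$ the following
hold.
\begin{itemize}
\item[(i)] For each $u_\h\in X_m^\h$ there is a $u\in X_m$, and for each $u\in X_m$ there is a
$u_\h\in X_m^\h$, such that
\begin{equation}\label{relX}
\lim_{|y|\to\infty}|y|^{1-m+\beta}\,\|\nabla(u-Tu_\h)\|_{L^2(B_1(y))}=0 .
\end{equation}
This relation defines an isomorphism $X_m^\h/X_{m-2}^\h\cong X_m/X_{m-2}$.
\item[(ii)] For each $v_\h\in Y_{m-1}^\h$ there is a $v\in Y_{m-1}$, and for each $v\in Y_{m-1}$
there is a $v_\h\in Y_{m-1}^\h$, such that
\begin{equation}\label{relY}
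\lim_{|y|\to\infty}|y|^{d+m-2+\beta}\,\|\nabla(v-T^*v_\h)\|_{L^2(B_1(y))}=0 .
\end{equation}
This relation defines an isomorphism $Y_{m-1}^\h/Y_{m+1}^\h\cong Y_{m-1}/Y_{m+1}$.
\item[(iii)] If \eqref{relX} and \eqref{relY} hold, then $(u,v)=(u_\h,v_\h)_\h$.
\end{itemize}
Moreover, $LTu_\h=0$ for $u_\h\in X_2^\h$.
\end{theorem}

If $v$ is the decaying solution of $L^*v=\nabla\cdot g$ with $g$ compactly supported, then
$(u,v)=-\int g\cdot\nabla u$. So for $m=2$, assertion (iii) expresses the dipole and quadrupole of
$v_\h$ through the moments of the source against the functions $Tu_\h$.

\medskip

Without symmetry, the expansions need one more term. Let $W_k$ be the space of $L_\h$-harmonic
polynomials homogeneous of degree $k$. Let $Z_k$ be the space of $L_\h^*$-harmonic functions on
$\R^d\setminus\{0\}$ homogeneous of degree $2-d-k$. Each $u_\h\in X_m^\h$ has a leading part
$u'\in W_m$, and each $v_\h\in Y_{m-1}^\h$ has a leading part $v'\in Z_{m-1}$. With $\nu=x/|x|$, put
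\[
[w,z]:=\int_{|x|=1}\nu_k\big(z\cdot(\ah\nabla w)_k-w\cdot(\ah^*\nabla z)_k\big).
\]
Let $\tilde u$ be the polynomial, homogeneous of degree $m-1$, with
\begin{equation}\label{ut}
L_\h\tilde u=C_{ijk}\partial_{ijk}u',\qquad
[\tilde u,z]=-\int_{|x|=1}\nu_k\,z\cdot C_{ijk}\partial_{ij}u'\quad\text{for all }z\in Z_{m-1}.
\end{equation}
Let $\tilde v$ be the smooth function on $\R^d\setminus\{0\}$, homogeneous of degree $2-d-m$, with
\begin{equation}\label{vt}
L_\h^*\tilde v=C^*_{ijk}\partial_{ijk}v',\qquad
[p,\tilde v]=\int_{|x|=1}\nu_k\big(p\cdot C^*_{ijk}\partial_{ij}v'
+\partial_iv'\cdot C_{ijk}\partial_jp\big)\quad\text{for all }p\in W_m .
\end{equation}
These are the conditions of \cite{BGO}, where our $C$ is called $C^{\mathrm{sym}}$. By homogeneity,
any other sphere centered at the origin gives the same conditions. Existence and uniqueness are
proved in Lemma~\ref{tilde}.

\begin{theorem}\label{main}
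Let $d\ge3$, let $\en{\cdot}$ be a stationary ensemble satisfying \eqref{ell} and \eqref{LSI}, and
let $1<\beta<\beta_0$. Then $\ah$ satisfies \eqref{ell}, and for almost every $a$ and every integer
$m\ge2$, assertions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main.sym} hold with
\begin{equation}\label{T}
Tu_\h:=(1+\phi_i\partial_i)(u_\h+\tilde u)+\psi_{ij}\partial_{ij}u_\h,\qquad
T^*v_\h:=(1+\phi_i^*\partial_i)(v_\h+\tilde v)+\psi_{ij}^*\partial_{ij}v_\h .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BGO}, $\tilde u$ is defined by \eqref{ut} for $m\ge3$ and is set to zero for $m=2$. We use
\eqref{ut} also for $m=2$, where it selects a linear function. Assertions (i) and (ii) hold with
either convention, since the two differ by the automorphism $u_\h\mapsto u_\h+\tilde u$ of $X_2^\h$.
In (iii), however, the choice $\tilde u=0$ adds $\int_{|x|=1}\nu_k\,v'\cdot C_{ijk}\partial_{ij}u'$
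to the right-hand side. To keep $\tilde u=0$, one has to subtract this term, with $p$ in place of
$u'$, from the right-hand side of the normalization in \eqref{vt}. Our proof covers that variant as
well, because it uses only the sum of the two normalizations.
\end{remark}

\begin{remark}
Symmetric systems with $N>1$ are covered by Theorem~\ref{main}; for them Lemma~\ref{tensor} shows
only that the matrices $C_{ijk}$ are skew. The deterministic arguments use ellipticity only in the
form $\int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2$ for test functions $\zeta$,
which $\ah$ inherits \cite{GNO}. Hence (i)--(iii) hold for every ensemble of bounded fields with
this weaker property, as in linear elasticity, to which Proposition~\ref{input} applies.
\end{remark}

\section{Correctors of first and second order}\label{s:corr}

We first state what we take from stochastic homogenization. The correctors are $N\times N$ matrices,
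and $\sym$ denotes symmetrization in the indices $i,j,k$. We recall that \eqref{LSI} implies
ergodicity \cite{DG}.

\begin{proposition}[{\cite[Theorem 2]{GNOq}, \cite[Theorem 4]{BFFO}}]\label{input}
Under the assumptions of Theorem~\ref{main} there are random fields
$\phi_i,\sigma_{ikl},\psi_{ij},\Psi_{ijkl}$ with the following properties.
\begin{itemize}
\item The fields $\phi$ and $\sigma$, and the gradients of all four fields, are stationary, centered
and of finite second moment. Both $\sigma$ and $\Psi$ are skew in their last two indices.
\item Put $F_{ik}:=a_{kl}(\delta_{li}+\partial_l\phi_i)$ and
$q_{ijk}:=a_{kl}\partial_l\psi_{ij}+a_{kj}\phi_i-\sigma_{ikj}$, and define
$a_{\h,ki}:=\en{F_{ik}}$ and $C_{ijk}:=\sym\en{q_{ijk}}$. Then, almost surely,
\begin{equation}\label{corr}
F_{ik}=a_{\h,ki}+\partial_l\sigma_{ikl},\qquad \partial_kq_{ijk}=0,\qquad
\sym(q_{ijk}-\partial_l\Psi_{ijkl})=C_{ijk}.
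\end{equation}
\item For all $p<\infty$ and $\gamma<\beta_0$,
\begin{equation}\label{moments}
\en{\|(\phi,\sigma)\|_{0,1}^p}<\infty,\qquad
\sup_{R\ge1}R^{\gamma-2}\Big\langle\Big\|(\psi,\Psi)-\fint_{B_R}(\psi,\Psi)\Big\|_{0,R}^p
\Big\rangle^{1/p}<\infty .
\end{equation}
\end{itemize}
The same holds for $a^*$.
\end{proposition}

The last equation in \eqref{corr} is often imposed without symmetrization, as in \cite{BGO,DO}. We
need only the weaker form above. The next two statements are routine consequences, proved in the
appendices.

\begin{corollary}\label{growth}
Almost surely, for all $\eps>0$ and $\gamma<\beta_0$,
\begin{equation}\label{as}
(\phi,\sigma)\in\cU^\eps,\qquad(\psi,\Psi,\nabla\psi)\in\cU^{2-\gamma},\qquad
\phi(R\,\cdot)\rightharpoonup0\ \text{ in }L^2_\loc\text{ as }R\to\infty,
\end{equation}
and likewise for $a^*$.
\end{corollary}

\begin{lemma}\label{tensor}
The tensor $\ah$ satisfies \eqref{ell}, the homogenized coefficient of $a^*$ is the transpose of
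$\ah$, and $C^*_{ijk}=-C_{ijk}^T$. Under the assumptions of Theorem~\ref{main.sym}, $C=0$.
\end{lemma}

From now on we fix a realization for which \eqref{corr} and \eqref{as} hold, together with their
versions for $a^*$. Implicit constants may depend on it and on the functions under consideration,
but not on radii or centers of balls. For smooth $w$ we set
\[
Ew:=w+\phi_i\partial_iw+\psi_{ij}\partial_{ij}w,\qquad
Pw:=L_\h w-C_{ijk}\partial_{ijk}w,\qquad
(\cR w)_k:=(a_{kl}\psi_{ij}-\Psi_{ijkl})\partial_{ijl}w,
\]
and we define $E^*,P^*,\cR^*$ in the same way from $a^*$. By Lemma~\ref{tensor}, $P^*$ is the formal
adjoint of $P$.

\begin{lemma}\label{twoscale}
For smooth $w$,
\begin{align}
L(w+\phi_i\partial_iw)&=L_\h w-\partial_k\big((a_{kj}\phi_i-\sigma_{ikj})\partial_{ij}w\big),
\label{first}\\
LEw&=Pw-\nabla\cdot\cR w.\label{second}
\end{align}
\end{lemma}

\begin{proof}
By the first equation in \eqref{corr},
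\[
\big(a\nabla(w+\phi_i\partial_iw)\big)_k=(\ah\nabla w)_k+\partial_l(\sigma_{ikl}\partial_iw)
+(a_{kj}\phi_i-\sigma_{ikj})\partial_{ij}w .
\]
The middle term is divergence-free because $\sigma$ is skew, which gives \eqref{first}. Adding
$L(\psi_{ij}\partial_{ij}w)$, we get
$LEw=L_\h w-\partial_k(q_{ijk}\partial_{ij}w+a_{kl}\psi_{ij}\partial_{ijl}w)$. Since $\Psi$ is skew,
the other two equations in \eqref{corr} give
\[
\partial_k(q_{ijk}\partial_{ij}w)=(C_{ijk}+\partial_l\Psi_{ijkl})\partial_{ijk}w
=C_{ijk}\partial_{ijk}w-\partial_k(\Psi_{ijkl}\partial_{ijl}w).\qedhere
\]
\end{proof}

\section{Deterministic results on the spaces \texorpdfstring{$X_m$ and $Y_k$}{Xm and Yk}}

\subsection{The statements}

This section uses only the first-order correctors, so its results hold equally with $a$ and $a^*$
exchanged. By the Lax--Milgram solution of $Lw=\nabla\cdot g$, $g\in L^2(\R^d)$, we mean the one with
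$\nabla w\in L^2(\R^d)$, which is unique up to a constant. The first proposition treats growing
solutions and the second treats decaying ones.

\begin{proposition}\label{grow}
Let $m\ge0$ be an integer and $m<t<m+1$.
\begin{itemize}
\item[(i)] $X_t=X_m$ and $\dim X_m=\dim X_m^\h$.
\item[(ii)] There is a constant $K\ge1$ with the following property, where
$|f|_t:=\sup_{\rho\ge K}\rho^{1-t}\|f\|_{0,\rho}$. If $|g|_t<\infty$, then $Lw=\nabla\cdot g$ has a
solution on $\R^d$ with $|\nabla w|_t\le K|g|_t$. If $g\in L^2(\R^d)$, this solution can be chosen
to differ from the Lax--Milgram solution by an element of $X_m$.
\end{itemize}
\end{proposition}

Since $t-1>-\frac d2$, a function $f\in L^2_\loc(\R^d)$ has $|f|_t<\infty$ exactly when
$f\in\cA^{t-1}$.

\begin{proposition}\label{decay}
Let $m\ge0$ be an integer and $m<\tau<t<m+1$.
\begin{itemize}
\item[(i)] For each $h\in\cA^{1-d-t}$ there is a $z$ with $L^*z=\nabla\cdot h$ outside a ball and
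$\nabla z\in\cA^{1-d-\tau}$.
\item[(ii)] A function $v\in\bigcup_{\mu>0}Y_\mu$ lies in $Y_\tau$ if and only if $(u,v)=0$ for all
$u\in X_m$.
\end{itemize}
\end{proposition}

Both rest on the following estimate.

\begin{lemma}\label{key}
Let $m\ge0$ be an integer, $m<t<m+1$ and $\theta>0$. There is a constant $K\ge1$ with the following
property. Let $y\in\R^d$ and $R\ge r\ge\max\{K,|y|^\theta\}$. Suppose that $w\in H^1(B_R(y))$ and
$g\in L^2(B_R(y))$ satisfy $Lw=\nabla\cdot g$ and
\begin{equation}\label{orth}
\int_{B_r(y)}\nabla w\cdot\nabla p=0\quad\text{for all }p\in X_m^\h .
\end{equation}
Then
\begin{equation}\label{keyest}
\sup_{r\le\rho\le R}\rho^{1-t}\|\nabla w\|_{y,\rho}
\le K\Big(R^{1-t}\|\nabla w\|_{y,R}+\sup_{r\le\rho\le R}\rho^{1-t}\|g\|_{y,\rho}\Big).
\end{equation}
\end{lemma}

Its case $m=0$ turns averaged bounds into local ones.

\begin{lemma}\label{local}
If $Lw=\nabla\cdot g$ outside a ball, with $\nabla w\in\cA^\mu$ and $g\in\cU^\mu$, then
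$\nabla w\in\cU^{\mu+\eps}$ for every $\eps>0$.
\end{lemma}

We also record a second formula for the pairing. Let $u,v,\eta$ be as in \eqref{pair}. Let $\chi$ be
smooth, supported in the exterior domain where $L^*v=0$, and equal to $1$ near $\supp\nabla\eta$.
Then
\begin{equation}\label{pair2}
(u,v)=\int\nabla(\chi v)\cdot a\nabla(\eta u).
\end{equation}
Indeed, by the product rule the integrand in \eqref{pair}, with its sign, equals
$\nabla(\chi v)\cdot a\nabla(\eta u)-\nabla(\eta\chi v)\cdot a\nabla u$, and the second term has
integral zero because $Lu=0$.

\subsection{Proofs of Lemmas \ref{key} and \ref{local}}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that the claim fails for $K=n$, with data $y_n,r_n,R_n,w_n,g_n$, for every $n\in\mathbb N$.

\Step{1} Rescaling at the worst scale. Let $M_n>0$ be the left-hand side of \eqref{keyest}, attained
at $\rho_n\in[r_n,R_n]$. Put
\[
a_n:=a(y_n+\rho_n\,\cdot),\qquad
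\hat w_n:=\frac{w_n(y_n+\rho_n\,\cdot)-c_n}{M_n\rho_n^t},\qquad
\hat g_n:=\frac{g_n(y_n+\rho_n\,\cdot)}{M_n\rho_n^{t-1}},
\]
with $c_n$ such that $\int_{B_1}\hat w_n=0$, and let $\hat r_n:=r_n/\rho_n\le1$ and
$\hat R_n:=R_n/\rho_n\ge1$. Then $-\nabla\cdot a_n\nabla\hat w_n=\nabla\cdot\hat g_n$ in
$B_{\hat R_n}$, and
\begin{equation}\label{scaled}
\|\nabla\hat w_n\|_{0,1}=1,\qquad
\|\nabla\hat w_n\|_{0,\rho}\le\rho^{t-1},\qquad
\|\hat g_n\|_{0,\rho}\le\tfrac1n\rho^{t-1}\qquad\text{for }\hat r_n\le\rho\le\hat R_n .
\end{equation}
Moreover $1\le\hat R_n^{d/2}\|\nabla\hat w_n\|_{0,\hat R_n}\le\frac1n\hat R_n^{d/2+t-1}$, so
$\hat R_n\to\infty$. Along a subsequence, $\hat r_n\to\hat r\in[0,1]$, and $\hat w_n\to p$ weakly in
$H^1_\loc(\R^d)$ and strongly in $L^2_\loc(\R^d)$. The limit satisfies $\int_{B_1}p=0$ and
\begin{equation}\label{pbound}
\|\nabla p\|_{0,\rho}\le\rho^{t-1}\quad\text{for all }\rho>\hat r .
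\end{equation}

\Step{2} We claim that $L_\h p=0$. This is the method of oscillating test functions. The first-order
correctors of $a_n^*$ are $(\phi^n,\sigma^n):=\rho_n^{-1}(\phi^*,\sigma^*)(y_n+\rho_n\,\cdot)$. Since
$\rho_n\ge\max\{n,|y_n|^\theta\}$, the bound \eqref{as} with $\eps<\min\{\theta,1\}$ shows that they
tend to zero in $L^2_\loc$. By \eqref{cacc} applied to $x_i+\phi_i^n$, the gradients $\nabla\phi^n$
are bounded in $L^2_\loc$. For $\zeta\in C_c^\infty(\R^d)$, test the equation for $\hat w_n$ with
$\zeta+\phi^n_i\partial_i\zeta$ and use \eqref{first} for $a_n^*$:
\[
\int\nabla\hat w_n\cdot\ah^*\nabla\zeta
+\int\partial_k\hat w_n\cdot(a^*_{n,kj}\phi^n_i-\sigma^n_{ikj})\partial_{ij}\zeta
=-\int\hat g_n\cdot\nabla(\zeta+\phi_i^n\partial_i\zeta).
\]
The last two integrals tend to zero, which proves the claim.

\Step{3} Conclusion. By \eqref{pbound} and Liouville's theorem for $L_\h$ (Lemma~\ref{euclid}), $p$
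is a polynomial in $X_m^\h$. If $\hat r=0$, then $\nabla p$ has degree at most $m-1$ and vanishes at
the origin to order $t-1>m-1$, so $\nabla p=0$. If $\hat r>0$, we use \eqref{orth} and the invariance
of $X_m^\h$ under translations and dilations to get
\[
\int_{B_{\hat r}}|\nabla p|^2=\lim_{n\to\infty}\int_{B_{\hat r_n}}\nabla\hat w_n\cdot\nabla p=0 .
\]
In both cases $p=0$. Now \eqref{scaled} and \eqref{cacc} give the contradiction
$1\lesssim\|\hat w_n\|_{0,2}+\|\hat g_n\|_{0,2}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $0<\theta<1$. For large $|y|$, apply Lemma~\ref{key} with $m=0$, $t=1-\theta$, $r=|y|^\theta$ and
$R=|y|/2$. Condition \eqref{orth} is void, since $X_0^\h$ consists of constants. The right-hand side
of \eqref{keyest} is $O(|y|^{\mu+\theta})$. Hence
$\|\nabla w\|_{y,1}\le r^{d/2}\|\nabla w\|_{y,r}\lesssim|y|^{\mu+\theta+\theta d/2}$, and $\theta$ is
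arbitrarily small.
\end{proof}

\subsection{Proofs of Propositions \ref{grow} and \ref{decay}}

\begin{proof}[Proof of Proposition~\ref{grow}]
Take $K$ from Lemma~\ref{key} with $\theta=1$. Let $\Pi w\in(X_m^\h/X_0^\h)^*$ be the linear form
$p\mapsto\int_{B_K}\nabla w\cdot\nabla p$. Letting $R\to\infty$ in \eqref{keyest}, with $y=0$ and
$r=K$, we obtain for solutions of $Lw=\nabla\cdot g$ on $\R^d$:
\begin{equation}\label{global}
|\nabla w|_t\le K|g|_t\qquad\text{if }\Pi w=0\text{ and }\|\nabla w\|_{0,R}=o(R^{t-1}).
\end{equation}
Thus, for $m\le\tau<t$, the kernel of $\Pi$ on $X_\tau$ consists of the constants. As $t$ can be
taken close to $m+1$,
\begin{equation}\label{upper}
\dim X_\tau\le\dim X_m^\h\quad\text{for all }\tau\in[m,m+1).
\end{equation}

We now argue by induction on $m$. For (i) it remains to show that $\dim X_m\ge\dim X_m^\h$, which is
clear for $m=0$. Let $m\ge1$ and $p\in W_m$. By \eqref{first} and \eqref{as},
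$L(p+\phi_i\partial_ip)=\nabla\cdot g$ with $g\in\cA^{m-3/2}$. Part (ii) for $m-1$ gives a solution
of $Lw=\nabla\cdot g$ with $w\in\cA^{m-1/2}$. Then $u:=p+\phi_i\partial_ip-w$ solves $Lu=0$, and
$u-p\in\cA^{m-1/2}$. Hence $u\in X_m$. Since $X_{m-1}\subset\cA^{m-1/2}$, a basis of $W_m$ yields
functions $u$ that are linearly independent modulo $X_{m-1}$. So
$\dim X_m\ge\dim X_{m-1}+\dim W_m=\dim X_m^\h$, and (i) follows from \eqref{upper}.

By (i), the injective map $\Pi:X_m/X_0\to(X_m^\h/X_0^\h)^*$ is onto. If $g\in L^2(\R^d)$, we can
therefore subtract an element of $X_m$ from the Lax--Milgram solution so that $\Pi w=0$, and
\eqref{global} applies. For general $g$, do this for $1_{B_n}g$ and take a weak limit in $H^1_\loc$,
modulo constants, as $n\to\infty$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
The main point is the following claim. Let $h\in L^2(\R^d)\cap\cA^{1-d-t}$ satisfy
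\begin{equation}\label{mom}
\int h\cdot\nabla u=0\quad\text{for all }u\in X_m .
\end{equation}
Then the Lax--Milgram solution of $L^*z=\nabla\cdot h$ has $\nabla z\in\cA^{1-d-\tau}$.

To see this, note that $\int|h||f|\lesssim|f|_\tau$ uniformly in $f$, by summation over dyadic annuli
and because $\tau<t$. In particular the integrals in \eqref{mom} converge. Put
$g:=1_{B_{2R}\setminus B_R}\nabla z$. Let $w_0$ be the Lax--Milgram solution of
$Lw_0=\nabla\cdot g$, and let $w\in w_0+X_m$ be given by Proposition~\ref{grow}(ii) with exponent
$\tau$. Then
\[
\|g\|_{L^2}^2=\int g\cdot\nabla z=\int h\cdot\nabla w_0\overset{\eqref{mom}}{=}\int h\cdot\nabla w
\lesssim|g|_\tau\le R^{1-\tau-d/2}\|g\|_{L^2},
\]
which is the claim.

For (i), extend $h$ by zero to an element of $L^2(\R^d)$. Since $X_m$ is finite-dimensional, there is
a ball $B$ such that $\int_B\nabla u_1\cdot\nabla u_2$ is a scalar product on $X_m/X_0$. So
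$h-1_B\nabla u_0$ satisfies \eqref{mom} for a suitable $u_0\in X_m$, and the claim applies to it.

For (ii), let $u\in X_m$ and $v\in Y_\tau$. Taking $\eta(\cdot/R)$ in \eqref{pair} gives
$(u,v)=O(R^{m-\tau})$, so $(u,v)=0$. Conversely, suppose that $v$ annihilates $X_m$. Let $\chi$ be a
smooth function that vanishes on a large ball and equals $1$ near infinity. Then
$\nabla(\chi v)\in L^2(\R^d)$, and $f:=L^*(\chi v)\in H^{-1}$ has compact support in an open ball
$B$. By \eqref{pair2}, $f(u)=(u,v)=0$ for all $u\in X_m$. In particular $f$ vanishes on constants.
Poincar\'e's inequality and Riesz' theorem on $H^1(B)$ then give $f=\nabla\cdot h$ with $h\in L^2$
supported in $\bar B$. This $h$ satisfies \eqref{mom}, and the claim yields $v\in Y_\tau$.
\end{proof}

\section{Auxiliary results for constant coefficients}

The first lemma is the classical multipole expansion, and the second justifies the definition of
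$\tilde u$ and $\tilde v$. Neither depends on the previous section.

\begin{lemma}\label{euclid}
Let $m\ge0$ and $k\ge1$ be integers.
\begin{itemize}
\item[(i)] $X_t^\h=W_0\oplus\dots\oplus W_m$ for $m\le t<m+1$, and
$Y_k^\h=Z_k\oplus Y_{k+1}^\h\subset\cS^{2-d-k}$.
\item[(ii)] The form $(\cdot,\cdot)_\h$ is non-degenerate on $W_k\times Z_k$. For $m\ge2$ it induces
a non-degenerate pairing of the finite-dimensional spaces $X_m^\h/X_{m-2}^\h$ and
$Y_{m-1}^\h/Y_{m+1}^\h$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{tilde}
For $m\ge2$, conditions \eqref{ut} and \eqref{vt} determine unique functions $\tilde u$ and
$\tilde v$, which depend linearly on $u'$ and $v'$.
\end{lemma}

The third lemma explains the normalizations: they make the Green form of $P$ agree with that of
$L_\h$. Define
\[
J_k(w,z):=z\cdot(\ah\nabla w)_k-w\cdot(\ah^*\nabla z)_k
+z\cdot C_{ijk}\partial_{ij}w-w\cdot C^*_{ijk}\partial_{ij}z-\partial_iz\cdot C_{ijk}\partial_jw .
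\]
Since $C$ is symmetric in $i,j,k$ and $C^*_{ijk}=-C_{ijk}^T$, the product rule gives
\begin{equation}\label{green}
\nabla\cdot J(w,z)=w\cdot P^*z-z\cdot Pw .
\end{equation}
For $u_\h\in X_m^\h$ and $v_\h\in Y_{m-1}^\h$ we abbreviate
\[
\bar u:=u_\h+\tilde u\in\cS^m,\qquad\bar v:=v_\h+\tilde v\in\cS^s,\qquad s:=3-d-m .
\]
Then $\bar u-u'\in\cS^{m-1}$ and $\bar v-v'\in\cS^{s-1}$, and by \eqref{ut} and \eqref{vt},
\begin{equation}\label{Pu}
P\bar u=-C_{ijk}\partial_{ijk}(\bar u-u')\in\cS^{m-4},\qquad
P^*\bar v=-C^*_{ijk}\partial_{ijk}(\bar v-v')\in\cS^{s-4}.
\end{equation}

\begin{lemma}\label{flux}
As $R\to\infty$, $\ \int_{|x|=R}\nu\cdot J(\bar u,\bar v)=(u_\h,v_\h)_\h+O(R^{-1})$.
\end{lemma}

\subsection{Proofs of Lemmas \ref{euclid}, \ref{tilde} and \ref{flux}}

We use two textbook facts. Solutions of $L_\h w=0$ or $L_\h^*w=0$ in $B_R(y)$ satisfy
$|\nabla^nw(y)|\lesssim R^{-n}\|w\|_{y,R}$ \cite[Chapter III]{Gia}. If a function is smooth off the
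origin and homogeneous of degree $\mu>-d$, then its inverse Fourier transform is smooth off the
origin and homogeneous of degree $-d-\mu$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}.

The symbol $A(\xi):=\xi_k\xi_la^*_{\h,kl}$ is invertible for $\xi\ne0$, and the inverse Fourier
transform $G$ of $A^{-1}$ is the fundamental solution of $L_\h^*$. Let $\cP_k$ be the space of
homogeneous polynomials of degree $k$, with $\cP_{-1}:=\{0\}$. We identify its dual $\cP_k^*$ with
the distributions $\sum_{|\alpha|=k}e_\alpha\partial^\alpha\delta$, $e_\alpha\in\R^N$. The transpose
of $L_\h:\cP_k\to\cP_{k-2}$ is then $L_\h^*$.

\begin{proof}[Proof of Lemma~\ref{euclid}]
The interior estimates show that $\nabla^{m+1}u=0$ for $u\in X_t^\h$, and that
$Y_k^\h\subset\cS^{2-d-k}$. The homogeneous parts of a harmonic polynomial are harmonic. If
$v\in Y_k^\h$ is cut off inside a large ball, it equals $G*f$ with $f\in C_c^\infty$, because the
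difference is entire, harmonic and decaying. Taylor expansion of $G$ gives
\[
v=v_0+\dots+v_k+O(|x|^{1-d-k}),\qquad v_j\in G*\cP_j^*\subset Z_j .
\]
The decay of $v$ forces $v_j=0$ for $j<k$. This proves (i), and shows that $Z_k=G*\cP_k^*$ on
$\R^d\setminus\{0\}$.

If $p$ is a harmonic polynomial and $f\in\cP_k^*$, then $(p,G*f)_\h=f(p)$ by Green's formula. Hence
$(W_j,Z_k)_\h=0$ for $j\ne k$, and no nonzero $p\in W_k$ annihilates $Z_k$. If $f$ vanishes on
$W_k=\ker(L_\h:\cP_k\to\cP_{k-2})$, then $f=L_\h^*f'$ with $f'\in\cP_{k-2}^*$, so $G*f=f'$ vanishes
off the origin. This is the non-degeneracy on $W_k\times Z_k$. Scaling $\eta$ in \eqref{pair} shows
that $(X_j^\h,Y_{j+1}^\h)_\h=0$ for all $j\ge0$. The two quotients in (ii) are
$W_{m-1}\oplus W_m$ and $Z_{m-1}\oplus Z_m$, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tilde}]
The map $L_\h:\cP_{m-1}\to\cP_{m-3}$ is onto, since on the Fourier side its transpose is
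multiplication by $A$, which is injective. So the equation in \eqref{ut} has a solution. Next write
$v'=G*f$ with $f\in\cP_{m-1}^*$. The Fourier transform of $C^*_{ijk}\partial_{ijk}(G*f)$ is
homogeneous of degree $m$. Multiplying it by $A^{-1}$ and transforming back, we get a solution of the
equation in \eqref{vt} that is homogeneous of degree $2-d-m$.

These solutions are unique up to elements of $W_{m-1}$ and $Z_m$, respectively. On $W_k\times Z_k$
the form $[\cdot,\cdot]$ equals $(\cdot,\cdot)_\h$ and is non-degenerate. So in each case exactly one
choice meets the normalization.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flux}]
Write $J=J^0+J^1$, where $J^1$ collects the terms containing $C$ or $C^*$. Since $m+s=3-d$,
\[
J(\bar u,\bar v)=J^0(u_\h,v_\h)+\big(J^0(\tilde u,v')+J^0(u',\tilde v)+J^1(u',v')\big)+O(|x|^{-d}).
\]
The flux of the first term through a large sphere is $(u_\h,v_\h)_\h$. The bracket is homogeneous of
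degree $1-d$, so its flux does not depend on $R$. For $R=1$ it vanishes, as we see by adding the
normalizations in \eqref{ut} and \eqref{vt} with $z=v'$ and $p=u'$.
\end{proof}

\section{Proof of Theorems \ref{main.sym} and \ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion on $\ah$ is in Lemma~\ref{tensor}. Fix $m\ge2$ and $\gamma\in(\beta,\beta_0)$, so that
$1<\beta<\gamma<2$, and recall that $s=3-d-m$. Write $u\sim u_\h$ for \eqref{relX} and $v\sim v_\h$
for \eqref{relY}. Both relations are linear.

\Step{1} Reduction to averaged bounds. By \eqref{as}, every $w\in\cS^\mu$ satisfies
\begin{equation}\label{size}
Ew\in\cU^\mu,\qquad Ew-w-\phi_i\partial_iw\in\cU^{\mu-\gamma},\qquad\cR w\in\cU^{\mu-1-\gamma},
\end{equation}
and likewise for $a^*$. Together with \eqref{second} and \eqref{Pu}, this gives
\begin{equation}\label{res}
LE\bar u=\nabla\cdot g,\quad g\in\cU^{m-1-\gamma},\qquad\qquad
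L^*E^*\bar v=\nabla\cdot h,\quad h\in\cU^{s-1-\gamma},
\end{equation}
on $\R^d$ and outside a ball, respectively. Here $g$ and $h$ do not depend on $\gamma$, so the bounds
hold for every $\gamma<\beta_0$. The difference $E\bar u-Tu_\h=\psi_{ij}\partial_{ij}\tilde u$ has its
gradient in $\cU^{m-1-\gamma}$ by \eqref{as}. Similarly,
$\nabla(E^*\bar v-T^*v_\h)\in\cU^{s-1-\gamma}$. By Lemma~\ref{local} we therefore have, for $u\in X_m$
and $v\in Y_{m-1}$,
\begin{equation}\label{crit}
\begin{aligned}
\nabla(u-E\bar u)\in\cA^{m-1-\gamma}&\quad\Longrightarrow\quad u\sim u_\h
\quad\Longrightarrow\quad\nabla(u-E\bar u)\in\cA^{m-1-\beta},\\
\nabla(v-E^*\bar v)\in\cA^{s-1-\gamma}&\quad\Longrightarrow\quad v\sim v_\h
\quad\Longrightarrow\quad\nabla(v-E^*\bar v)\in\cA^{s-1-\beta}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{null}
u\sim0\ \text{ for }u\in X_{m-2},\qquad v\sim0\ \text{ for }v\in Y_{m-1+\gamma}.
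\end{equation}

\Step{2} Every $u_\h\in X_m^\h$ is related to some $u\in X_m$, and every $v_\h\in Y_{m-1}^\h$ to some
$v\in Y_{m-1}$. Indeed, with $g$ from \eqref{res}, Proposition~\ref{grow}(ii) for $t=m-\gamma$ gives
a solution of $Lw=\nabla\cdot g$ with $\nabla w\in\cA^{m-1-\gamma}$. Then $u:=E\bar u-w$ is harmonic
and lies in $\cA^m$, hence in $X_m$. Likewise, Proposition~\ref{decay}(i) for $\tau=m-1+\gamma$ gives
a solution of $L^*z=\nabla\cdot h$ outside a ball with $\nabla z\in\cA^{s-1-\gamma}$, which we
normalize to decay. Then $v:=E^*\bar v-z$ is harmonic outside a ball and lies in $\cA^s$, hence in
$Y_{m-1}$. By \eqref{crit}, $u\sim u_\h$ and $v\sim v_\h$.

\Step{3} The pairing. Let $u\sim u_\h$ and $v\sim v_\h$. By \eqref{crit}, \eqref{size} and
Poincar\'e's inequality,
\begin{equation}\label{err}
w:=u-E\bar u\in\cA^{m-\beta},\qquad\nabla w\in\cA^{m-1-\beta},\qquad
v-\bar v-\phi_i^*\partial_i\bar v\in\cA^{s-\beta}.
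\end{equation}
Let $\eta\in C_c^\infty(B_2)$ equal $1$ near $\bar B_1$. Let
$\chi\in C_c^\infty(B_4\setminus\bar B_{1/2})$ equal $1$ near $\bar B_2\setminus B_1$. For large $R$
put $\eta_R:=\eta(\cdot/R)$ and $\chi_R:=\chi(\cdot/R)$.

The function $E(\eta_R\bar u)+\eta_Rw$ differs from $\eta_Ru$ by an $H^1$-function with compact
support in $B_{2R}\setminus\bar B_R$. On this annulus $L^*(\chi_Rv)=0$, so we may substitute the one
for the other in \eqref{pair2}. With \eqref{second} this gives
\[
(u,v)=\int\chi_Rv\cdot P(\eta_R\bar u)
+\int\nabla(\chi_Rv)\cdot\big(\cR(\eta_R\bar u)+a\nabla(\eta_Rw)\big).
\]
On $\supp\chi_R$ we have $|\nabla^n(\eta_R\bar u)|\lesssim R^{m-n}$. The two factors in the last
integral therefore have root mean square $O(R^{s-1})$ and $O(R^{m-1-\beta})$ there. Since $d+m+s=3$,
that integral is $O(R^{1-\beta})$. In the first integral, $P(\eta_R\bar u)=O(R^{m-2})$, so by
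\eqref{err} we may replace $v$ with $\bar v+\phi_i^*\partial_i\bar v$ at the same cost:
\begin{equation}\label{two}
(u,v)=\int\chi_R\,\bar v\cdot P(\eta_R\bar u)
+\int\chi_R\,(\phi_i^*\partial_i\bar v)\cdot P(\eta_R\bar u)+O(R^{1-\beta}).
\end{equation}

After rescaling, the second integral in \eqref{two} reads
\[
\int\chi(x)\,\big(\phi_i^*(Rx)\,R^{1-s}(\partial_i\bar v)(Rx)\big)\cdot
R^{2-m}\big(P(\eta_R\bar u)\big)(Rx)\,dx .
\]
On $\supp\chi$, the functions $R^{1-s}(\partial_i\bar v)(R\,\cdot)$ and
$R^{2-m}(P(\eta_R\bar u))(R\,\cdot)$ converge uniformly, to $\partial_iv'$ and $L_\h(\eta u')$. Since
$\phi^*(R\,\cdot)\rightharpoonup0$, the integral tends to zero.

We split the first integral in \eqref{two} at $|x|=R$ and apply \eqref{green} to the outer part. It
becomes
\[
\int_{|x|<R}\chi_R\,\bar v\cdot P\bar u+\int_{|x|>R}\eta_R\,\bar u\cdot P^*\bar v
+\int_{|x|=R}\nu\cdot J(\bar u,\bar v).
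\]
By \eqref{Pu} the first two terms are $O(R^{-1})$, and by Lemma~\ref{flux} the third tends to
$(u_\h,v_\h)_\h$. As $\beta>1$, letting $R\to\infty$ in \eqref{two} proves (iii).

\Step{4} Growing functions. Let $u\sim u_\h$. We claim that $u\in X_{m-2}$ if and only if
$u_\h\in X_{m-2}^\h$. If $u\in X_{m-2}$, then $u$ annihilates $Y_{m-1}$ by
Proposition~\ref{decay}(ii). By Steps 2 and 3, $u_\h$ annihilates $Y_{m-1}^\h$, so
$u_\h\in X_{m-2}^\h$ by Lemma~\ref{euclid}. If $u_\h\in X_{m-2}^\h$, then $\bar u=u_\h$, so
$E\bar u\in\cA^{m-2}$ and, by \eqref{err}, $u\in\cA^{m-\beta}$. Thus $u\in X_{m-\beta}=X_{m-2}$ by
Proposition~\ref{grow}(i).

Hence $\sim$ induces an injective linear map $X_m^\h/X_{m-2}^\h\to X_m/X_{m-2}$. It is onto, because
the dimensions agree by Proposition~\ref{grow}(i). By \eqref{null}, every $u\in X_m$ is then related
to some $u_\h$. This proves (i).

\Step{5} Decaying functions. Let $v\in Y_t$ with $m-2<t\le m-1$. By Proposition~\ref{decay}(ii), $v$
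annihilates $X_{m-2}$. By Step 4 and Lemma~\ref{euclid}, there is thus a $v_\h\in Y_{m-1}^\h$ with
\[
(u,v)=(u_\h,v_\h)_\h\quad\text{whenever }u\sim u_\h .
\]
Choose $v_1\in Y_{m-1}$ with $v_1\sim v_\h$. By Steps 3 and 4, $v-v_1$ annihilates $X_m$, so
$v-v_1\in Y_{m-1+\gamma}$ by Proposition~\ref{decay}(ii). Therefore $v\in Y_{m-1}$, and $v\sim v_\h$
by \eqref{null}.

This shows that every $v\in Y_{m-1}$ is related to some $v_\h$. It also shows that $Y_t=Y_{m-1}$ for
$m-2<t\le m-1$. We use the latter with $m+2$ in place of $m$. Proposition~\ref{decay}(ii) then says
that $Y_{m+1}$ is exactly the annihilator of $X_m$. So, for $v\sim v_\h$, Steps 3 and 4 and
Lemma~\ref{euclid} give
\[
v\in Y_{m+1}\iff(X_m,v)=0\iff(X_m^\h,v_\h)_\h=0\iff v_\h\in Y_{m+1}^\h .
\]
Together with Step 2, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.sym}]
By Lemma~\ref{tensor}, $C=C^*=0$, so $\tilde u=\tilde v=0$ by Lemma~\ref{tilde}, and \eqref{T} reduces
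to \eqref{T.sym}. For $u_\h\in X_2^\h$, the right-hand side of \eqref{second} vanishes.
\end{proof}

\appendix

\section{Proof of Corollary \ref{growth}}

Let $\Theta:=(\psi,\Psi)$ and $\omega(y,R):=\|\Theta-\fint_{B_R(y)}\Theta\|_{y,R}$. Since
$\nabla\Theta$ is stationary, the law of $\omega(y,R)$ does not depend on $y$. If
$1\le2^{n-2}\le|y|<2^{n-1}$, then $B_{2^{n-1}}(y)\subset B_{2^n}$. Comparing averages along dyadic
balls around $y$ and around $0$, we get
\[
Q(y):=\Big\|\Theta-\fint_{B_1}\Theta\Big\|_{y,1}
\lesssim\sum_{j=0}^n\big(\omega(y,2^j)+\omega(0,2^j)\big).
\]
By \eqref{moments}, $\en{Q(y)^p}^{1/p}\lesssim|y|^{2-\gamma}$. For $p\eps>d$, the sum of
$(|y|^{\gamma-2-\eps}Q(y))^p$ over $y\in\frac1d\mathbb Z^d\setminus B_1$ therefore has finite
expectation, and so is almost surely finite. Every distant unit ball is covered by a bounded number of
unit balls centered at nearby lattice points. Hence $\Theta\in\cU^{2-\gamma+\eps}$. The same
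summation gives $(\phi,\sigma)\in\cU^\eps$. It suffices to do this for countably many $\eps$ and
$\gamma$. The bound on $\nabla\psi$ follows from \eqref{cacc} on unit balls, because
$L\psi_{ij}=\partial_k(a_{kj}\phi_i-\sigma_{ikj})$. The weak convergence is the ergodic theorem
\cite[Section 7.1]{JKO}, as $\en{\phi}=0$.\qed

\section{Proof of Lemma \ref{tensor}}

Stationary divergence-free fields are orthogonal, under $\en{\cdot}$, to stationary centered
gradients \cite[Section 7.2]{JKO}. The fields $(F_{ik})_k$ and $(q_{ijk})_k$ are divergence-free. For
$e:=\xi+\nabla\phi_i\,\xi_i$ we thus have $\en{e}=\xi$, $\en{ae}=\ah\xi$ and
$\xi\cdot\ah\xi=\en{e\cdot ae}$. Jensen's inequality gives \eqref{ell} for $\ah$.

Put $D_{kl}:=(\delta_{kl}+\partial_l\phi_k^*)^T$, so that $D_{kl}a_{ln}=F^{*T}_{kn}$. By orthogonality,
\[
\en{F_{ik}}=\en{D_{kl}F_{il}}=\en{F^{*T}_{kn}(\delta_{ni}+\partial_n\phi_i)}=\en{F^*_{ki}}^T,
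\]
which is the statement on the transpose. In the same way,
\[
\en{q_{ijk}}=\en{D_{kl}q_{ijl}}
=\en{F^{*T}_{kn}\partial_n\psi_{ij}}+\en{F^{*T}_{kj}\phi_i}-\en{\sigma_{ikj}}
-\en{\partial_l\phi_k^{*T}\sigma_{ilj}} .
\]
The first and third terms vanish. In the last we integrate by parts and use
$\partial_l\sigma_{ilj}=a_{\h,ji}-F_{ij}$ and $\en{\phi^*}=0$. This gives
\begin{equation}\label{Cform}
\en{q_{ijk}}=\en{F^{*T}_{kj}\phi_i-\phi_k^{*T}F_{ij}} .
\end{equation}
Exchanging $a$ with $a^*$ and $i$ with $k$, and transposing, changes the sign of the right-hand side.
Hence $C^*_{ijk}=-C_{ijk}^T$.

If $a=a^*$, then $C^*=C$, so $C=0$ when $N=1$. Finally, the stationary centered corrector is unique,
so the corrector of $a(-\,\cdot)$ is $-\phi(-\,\cdot)$ and its flux is $F(-\,\cdot)$. The same holds
for $a^*$. If the ensemble is invariant under this reflection, then \eqref{Cform} equals its own
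negative, and $C=0$.\qed

\end{document}
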